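\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{res}[thm]{Result}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb F}
\newcommand{\fq}{\FF_q}
\newcommand{\fqb}{\overline{\FF}_q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\EE}{\mathbb E}
\newcommand{\ma}{\mathcal A}
\newcommand{\mb}{\mathcal B}
\newcommand{\mf}{\mathcal F}
\newcommand{\mh}{\mathcal H}
\newcommand{\mr}{\mathcal R}
\newcommand{\mU}{\mathcal U}
\newcommand{\mx}{\mathcal X}
\newcommand{\my}{\mathcal Y}
\DeclareMathOperator{\Sym}{Sym}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

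\title{Stability and diversity of intersecting families of polynomials\\ over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mf$ be a family of polynomials of degree at most $k$ over $\fq$, any two of which agree somewhere on the projective line. For $k\geq3$, Adriaensen showed that $\mf$ lies in a star once $|\mf|\geq \frac1{\sqrt2}q^k+O(q^{k-1})$. We show that stability persists for families that are smaller by a factor of order $q$, and we find where it ends. If $k\geq 8$ is fixed and $|\mf|\geq(k+\eps)q^{k-1}$, then all but $q^{o(1)}$ members of $\mf$ lie in one star. The constant $k$ is optimal, and the statement is false for $k=3$.

We also describe what happens below this threshold. For $k\geq4$ and large $q$, every intersecting family, whatever its size, has at most $q^{k-1}-q^{k-2}$ members outside some star. We classify the cases of equality and prove an exact analogue of Frankl's degree theorem. Finally, for all $k\geq3$ and $m\geq1$ we determine the asymptotic size of the largest intersecting family with at least $m$ members outside every star.
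\end{abstract}

\paragraph{Keywords:} Erd\H os--Ko--Rado theorem, Stability, Diversity, Polynomials over finite fields, Reed--Solomon codes.

\paragraph{MSC:} 05D05, 11T06, 11G25.

\section{Introduction}

The main result of this paper is Theorem~\ref{Thm:Main}, which locates the size at which an intersecting family of polynomials is forced to be almost contained in a star. We first recall how closeness to a star is measured for set systems. We then turn to polynomials, review the known results, and state ours. The Introduction ends with an outline of the proofs.

\subsection{Stability and diversity}

Erd\H os, Ko and Rado \cite{EKR} showed that stars are largest among the intersecting families of $k$-subsets of an $n$-set, $n>2k$. Hilton and Milner \cite{HM} found the largest intersecting families not contained in a star. For smaller families, the natural measure of the distance to a star is the \emph{diversity}: the least number of members that must be deleted to obtain a subfamily of a star.

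Frankl's degree theorem \cite{Frankl}, in the form given by Kupavskii and Zakharov \cite{KZ18}, is a sharp bound on the size of an intersecting family in terms of its diversity. For $n$ large compared to $k$, every intersecting family is close to a subfamily of a star \cite{DF}, and the diversity is maximised by the sets containing two out of three given points \cite{LP,Kup}. Analogues for permutations were obtained recently in \cite{WX,IK}. We develop the corresponding theory for polynomials.

\subsection{Intersecting families of polynomials}

Fix an integer $k\geq3$ and let $V=\fq[X]_{\leq k}$. For $f\in V$, let $f(\infty)$ be the coefficient of $X^k$. A \emph{point} is an element of $(\fq\cup\{\infty\})\times\fq$, and we identify $f$ with its graph, a set of $q+1$ points. A family $\mf\subseteq V$ is \emph{intersecting} if any two of its members share a point. After homogenising, this is the intersection problem for $\fq[X,Y]_k$, or for the extended Reed--Solomon code, studied in \cite{Adr25}.

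For a set $S$ of points, $\mf[S]$ denotes the set of members of $\mf$ containing all of $S$. A polynomial \emph{avoids} $S$ if it contains no point of $S$. The families $V[P]$, with $P$ a point, are the \emph{stars}, and the diversity of $\mf$ is
\[
 \gamma(\mf)=|\mf|-\max_P|\mf[P]|.
\]

Without evaluation at infinity, Adriaensen \cite{Adr22a} proved that the stars are the only intersecting families of the maximum size $q^k$, and Aguglia, Csajb\'ok and Weiner \cite{ACW} proved stability above $q^k-q^{k-1}$. Stability in degree two was treated in \cite{Adr22b}, and Asgarli, Csajb\'ok and Yip \cite{ACY} classified the maximum families in several variables. The closest result to ours is the following.

\begin{res}[{\cite[Theorem 1.7]{Adr25}}]\label{Res:Adr}
For each $k\geq3$ there is a constant $\sigma_k$ such that $\gamma(\mf)=0$ whenever $\mf\subseteq V$ is intersecting and $|\mf|\geq\frac1{\sqrt2}q^k+\sigma_kq^{k-1}$.
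\end{res}

The following analogues of Frankl's families limit how far stability can extend.

\begin{df}
Let $2\leq s\leq k$, and let $P_0,\dots,P_s$ be points with distinct first coordinates. The family $\mh_s$ consists of the polynomials that contain $P_0$ and at least one of $P_1,\dots,P_s$, together with those that contain all of $P_1,\dots,P_s$.
\end{df}

These families are intersecting, and for large $q$
\[
 |\mh_s|=q^k-q^{k-s}(q-1)^s+q^{k-s}(q-1)=sq^{k-1}+O(q^{k-2}),\qquad \gamma(\mh_s)=q^{k-s}(q-1).
\]
Note that $\mh_2$ consists of the polynomials through at least two of $P_0,P_1,P_2$, and that $|\mh_2|=|\mh_3|=3q^{k-1}-2q^{k-2}$; the estimate $sq^{k-1}+O(q^{k-2})$ is meant for $s\geq3$. Our main theorem shows that the $\mh_s$ give the correct thresholds.

\begin{thm}\label{Thm:Main}
Let $k\geq4$, $3\leq s\leq k$ and $\eps>0$, and let $q$ be sufficiently large in terms of $k$ and $\eps$. Suppose that $\mf\subseteq V$ is intersecting and $|\mf|\geq(s+\eps)q^{k-1}$.
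\begin{enumerate}
 \item If $s<k$, then $\gamma(\mf)\leq q^{k-s}+O_{k,\eps}(q)$.
 \item If $s=k\geq8$, then $\gamma(\mf)<q^\eps$.
\end{enumerate}
\end{thm}

The family $\mh_s$ shows that the constant $s$ cannot be lowered in either part, and $\mh_{s+1}$ shows that the bound in (1) has the right order. At the thresholds themselves we have exact results.

\begin{thm}\label{Thm:Div}
Let $k\geq3$, let $q$ be sufficiently large in terms of $k$, and let $\mf\subseteq V$ be intersecting.
\begin{enumerate}
 \item We have $\gamma(\mf)=O_k(q^{k-1})$.
 \item If $k\geq4$, then $\gamma(\mf)\leq q^{k-1}-q^{k-2}$. Equality holds if and only if $\mf$ is contained in a family $\mh_2$ and contains all polynomials through exactly two of its three defining points.
 \item Suppose that $3\leq s<k$, or that $s=k\geq8$. If $\gamma(\mf)\geq q^{k-s}(q-1)$, then $|\mf|\leq|\mh_s|$. Equality holds only if $\mf$ is a family $\mh_s$, or $s=3$ and $\mf$ is a family $\mh_2$.
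\end{enumerate}
\end{thm}

For larger families we can count the exceptional members more precisely, in every degree $k\geq 3$. Write $\mu_k=\sum_{j=0}^k(-1)^j/j!$, so that $\mu_k\geq\frac13$.

\begin{thm}\label{Thm:Dense}
For every $k\geq3$ there is a constant $C_k$ such that the following holds for all intersecting families $\mf\subseteq V$.
\begin{enumerate}
 \item If $m\geq1$ is an integer and $|\mf|>(1-\mu_k)^mq^k+C_k^mq^{k-1/2}$, then $\gamma(\mf)<m$.
 \item If $\eps>0$ and $|\mf|\geq q^{k-1/2+\eps}$, then $\gamma(\mf)=O_{k,\eps}(\log q)$.
\end{enumerate}
\end{thm}

The constants $(1-\mu_k)^m$ and the order $\log q$ are optimal (Example~\ref{Ex:m}). The case $m=1$ already implies Result~\ref{Res:Adr}, and gives the constant $1-\mu_k$ asked for in \cite[Problem 6.1]{Adr25}. For $k=3$ there are intersecting families of size about $\frac12q^{5/2}$ and diversity $\sqrt q$ (Example~\ref{Ex:Cubic}). So in degree three the exponent in Theorem~\ref{Thm:Dense} (2) is optimal, and Theorem~\ref{Thm:Main} (2) fails. We do not know whether Theorem~\ref{Thm:Main} (2) holds for $4\leq k\leq7$, nor whether its bound $q^\eps$ can be replaced by $O(\log q)$.

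\subsection{Overview of the proofs and the paper}

All proofs use the function
\begin{equation}\label{Eq:Z}
 Z(N)=1-(N-1)(N-k)=1-k+kN-N(N-1),
\end{equation}
familiar from Cameron and Cohen's bound on the number of derangements \cite{CC}. For $f\neq g$ put $Z(f,g)=Z(|f\cap g|)$. Then $Z(f,g)\geq1$ if $f$ and $g$ intersect, whereas its mean over random $f$ is close to $0$.
\begin{enumerate}
 \item In Section~\ref{Sec:Core} we estimate moments of averages of $Z$. We deduce that almost every polynomial which intersects all members of a large family passes through one of at most $k$ points.
 \item In Section~\ref{Sec:Large} this yields Theorem~\ref{Thm:Div} and Theorem~\ref{Thm:Main} (1). Sections~\ref{Sec:Core} and~\ref{Sec:Large} are elementary.
 \item In Section~\ref{Sec:Small} we prove Theorem~\ref{Thm:Dense} by computing a Galois group.
 \item Theorem~\ref{Thm:Main} (2) needs moments of arbitrarily high order, with a smaller error than the Lang--Weil estimate gives. In Section~\ref{Sec:Threshold} we obtain them by placing the exceptional members on a variety and applying Xu's stratification method \cite{Xu}.
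\end{enumerate}
Section~\ref{Sec:Conclusion} contains some open problems.

\section{Preliminaries}

Implied constants may always depend on $k$, and $q$ is assumed to be large. This is harmless in Theorem~\ref{Thm:Dense}, where small $q$ can be absorbed in the constants. By interpolation, $j\leq k+1$ points with distinct first coordinates lie on exactly $q^{k+1-j}$ polynomials, and distinct polynomials share at most $k$ points. The rest of this section is only needed from Section~\ref{Sec:Small} onwards.

\subsection{Varieties of bounded complexity}

A \emph{variety} is a locally closed subset of an affine space $\Aff^n$ over an algebraically closed field, usually $\fqb$. It has \emph{complexity} at most $D$ if $n\leq D$ and it is the difference of two closed sets, each defined by at most $D$ polynomials of degree at most $D$.

We use the following standard facts, which hold uniformly in the characteristic; see \cite{DS} and \cite[\S3]{BGT}. A variety of bounded complexity has boundedly many irreducible components. These components and the singular locus have bounded complexity, and the ideal of the closure has generators of bounded degree. In a family of bounded complexity, dimension and irreducibility are first-order conditions on the parameters. A set defined by a fixed first-order formula with parameters is constructible, and its closure has bounded complexity.

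\subsection{Counting points}

\begin{res}[\cite{LW}, {\cite[Theorem 7.1]{CM}}]\label{Res:LW}
Let $M$ be a variety of dimension $d$ defined over $\fq$.
\begin{enumerate}
 \item If $M$ has complexity at most $D$, then $|M(\fq)|=cq^d+O_D(q^{d-1/2})$, where $c$ is the number of $d$-dimensional irreducible components of $M$ that are defined over $\fq$.
 \item If $M$ is closed and absolutely irreducible of degree $\delta$, $d>0$ and $q>2(d+1)\delta^2$, then
 \[
  \big||M(\fq)|-q^d\big|\leq(\delta-1)(\delta-2)q^{d-1/2}+5\delta^{13/3}q^{d-1}.
 \]
\end{enumerate}
\end{res}

Throughout, $Q$ runs over the powers of $q$. The next result turns moment bounds into pointwise bounds.

\begin{res}[{\cite[Theorem 3.5]{Xu}}]\label{Res:Xu}
Let $M$ be a smooth, absolutely irreducible variety over $\fq$. Let $T$ be a signed sum of trace functions of lisse $\overline{\mathbb Q}_\ell$-sheaves on $M$, each pure of integer weight, whose ranks sum to $C$. For every integer $v$, either $|T|\leq CQ^{(v-1)/2}$ on $M(\FF_Q)$ for all $Q$, or
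\[
 \limsup_{Q\to\infty}\ Q^{-\dim M-nv}\sum_{b\in M(\FF_Q)}|T(b)|^{2n}>0\qquad\text{for all integers }n\geq1.
\]
\end{res}

\subsection{Transpositions in Galois groups}

\begin{lm}\label{Lm:Transp}
Let $M$ be an irreducible variety over an algebraically closed field $K$. Let $h_1,\dots,h_m$ be polynomials of degree $k$ whose coefficients are regular functions on $M$, with nowhere vanishing leading coefficients. Suppose that each is separable over $K(M)$, and let $G\leq\Sym(k)^m$ be their joint Galois group over $K(M)$. Suppose that at a smooth point $b\in M$,
\begin{itemize}
 \item $h_1$ has a double root $x$ and $k-2$ simple roots, and $h_2,\dots,h_m$ are squarefree,
 \item the function $h_1(x)$ on $M$ has non-zero differential.
\end{itemize}
Then $G$ contains an element $(\tau,1,\dots,1)$ with $\tau$ a transposition. If moreover $h_1$ has Galois group $\Sym(k)$, then $G\supseteq\Sym(k)\times1\times\dots\times1$.
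\end{lm}

\begin{proof}
Let $(A,\mathfrak m)$ be the completed local ring at $b$, a power series ring over $K$. By Hensel's lemma, the $h_i$ split into linear factors over $A$, except for one factor $(X-x)^2+\alpha(X-x)+\beta$ of $h_1$, with $\alpha\in\mathfrak m$ and $\beta\in\mathfrak m\setminus\mathfrak m^2$. If this factor split over the fraction field of $A$, its roots would lie in $x+\mathfrak m$, as $A$ is integrally closed. This would give $\beta\in\mathfrak m^2$. So the Galois group over the fraction field, which is a subgroup of $G$, is generated by the required element. The last assertion follows by conjugating.
\end{proof}

\section{Intersecting every member of a family}\label{Sec:Core}

We begin with a single polynomial.

\begin{lm}\label{Lm:Single}
Let $S$ be a set of points with distinct first coordinates, $1\leq|S|\leq k-1$, and suppose that $g\in V$ avoids $S$. Then $g$ is disjoint from a proportion at least $\frac1k-O(\frac1q)$ of $V[S]$.
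\end{lm}

\begin{proof}
Choose $f\in V[S]$ uniformly and put $N=|f\cap g|\leq k$. By interpolation, $\EE N$ and $\EE N(N-1)$ are both $1+O(1/q)$. Hence $O(1/q)=\EE Z(N)\geq1-k\Pr[N=0]$.
\end{proof}

\subsection{Two moment estimates}

Let $\mx$ be either $V$ or a star, and write $|\mx|=q^d$. Let $I$ consist of all but at most $k+1$ elements of $\fq\cup\{\infty\}$. If $\mx=V[P]$, we require that $I$ omits the first coordinate of $P$. For uniformly random $f\in\mx$, the values $f(x)$ with $x\in I$ are then uniform and $d$-wise independent. Define
\[
 e_x(f,g)=\mathbf 1_{f(x)=g(x)}-\frac1q,\qquad Y_1=\sum_{x\in I}e_x,\qquad Y_2=\sum_{\substack{x,x'\in I\\ x\neq x'}}e_xe_{x'}.
\]
If $f\neq g$ agree at $N$ elements of $I$, then $Y_1=N-1+O(1/q)$ and $Y_2=N^2-3N+1+O(1/q)$. So if they agree nowhere outside $I$, then
\begin{equation}\label{Eq:ZY}
 Z(f,g)=(k-2)Y_1(f,g)-Y_2(f,g)+O(1/q).
\end{equation}
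For a non-empty family $\mb\subseteq V$ and weights $a:\mb\to[-1,1]$, put
\[
 L_i(f)=\frac1{|\mb|}\sum_{g\in\mb}a(g)Y_i(f,g),\qquad i=1,2.
\]
Unless weights are specified, $a=1$.

\begin{lm}\label{Lm:L2}
If $j\in\{1,2\}$ and $4j\leq d$, then $\EE L_2^{2j}=O(q^{-2}+|\mb|^{-j})$ for any weights.
\end{lm}

\begin{proof}
Fix $g_1,\dots,g_{2j}\in\mb$. For $J\subseteq\{1,\dots,2j\}$ put $c_J=\sum_{x\in I}\big|\EE\prod_{i\in J}e_x(f,g_i)\big|$. If $|J|=1$, then $c_J=0$. If $|J|\geq2$, the expectation is $1/q+O(q^{-2})$ when all $g_i(x)$ with $i\in J$ coincide, and $O(q^{-2})$ otherwise. So $c_J=O(1)$, and $c_J=O(1/q)$ unless the polynomials $g_i$ with $i\in J$ are all equal.

Expand $\EE\prod_iY_2(f,g_i)$ and group the terms according to which of the $4j$ elements of $I$ involved coincide. By independence, each of the boundedly many groups contributes at most a product of numbers $c_J$, in which every index $i$ occurs in exactly two of the sets $J$. The expectation is therefore $O(1)$, and it is $O(q^{-2})$ if some $g_i$ differs from all the others. The remaining tuples form a proportion $O(|\mb|^{-j})$ of $\mb^{2j}$.
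\end{proof}

Call $\mb$ \emph{$\theta$-spread over $I$} if every point of $I\times\fq$ lies on at most $\theta|\mb|$ members of $\mb$.

\begin{lm}\label{Lm:L1}
There is a constant $\theta=\theta(k)\in(0,1)$ such that if $\mb$ is $\theta$-spread over $I$ and $2\leq r\leq d/2$, then
\[
 \Pr\big[L_1\geq\tfrac1{4k}\big]=O(q^{-r}+|\mb|^{-r}).
\]
\end{lm}

\begin{proof}
Let $p(P)=|\mb[P]|/|\mb|$. Then $L_1=\sum_{x\in I}\ell_x$, where $\ell_x=p(x,f(x))-1/q$ has mean zero. Spreadness forces $\theta\geq1/q$, so $|\ell_x|\leq\theta$. Also $\sum_x|\ell_x|\leq L_1+3$. Let $U=\sum\ell_{x_1}\cdots\ell_{x_r}$, summed over the $r$-tuples of distinct elements of $I$. Then
\[
 |L_1^r-U|\leq\binom r2\theta(L_1+3)^{r-1}.
\]
For small $\theta$, it follows that $L_1\geq\frac1{4k}$ implies $U\geq\frac12(4k)^{-r}$. By $2r$-wise independence, $\EE U^2\leq r!\,(\sum_x\EE\ell_x^2)^r$, and
\[
 \sum_x\EE\ell_x^2\leq\frac1q\sum_Pp(P)^2=\frac1{q|\mb|^2}\sum_{g,g'\in\mb}|g\cap g'|\leq\frac kq+\frac2{|\mb|}.
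\]
Markov's inequality finishes the proof.
\end{proof}

\subsection{Cores}

We keep the constant $\theta$ of Lemma~\ref{Lm:L1}. Passing to a spread subfamily by fixing popular points is a standard step, see \cite{ALWZ,KZ24}.

\begin{prop}\label{Prop:Core}
Let $\mb\subseteq V$ be non-empty. Suppose that either
\begin{itemize}
 \item $\mx=V$ and $|\mb|\geq Cq^2$, where $C$ is a sufficiently large constant, or
 \item $k\geq4$ and $\mx$ is a star containing no member of $\mb$.
\end{itemize}
Then there is a set $S$ of at most $k$ points, with $|\mb[S]|\geq\theta^k|\mb|$, such that the polynomials in $\mx$ that avoid $S$ and intersect every member of $\mb$ form a proportion $O(q^{-2}+|\mb|^{-1})$ of $\mx$. If $k\geq8$, this proportion is $O(q^{-2}+|\mb|^{-2})$.
\end{prop}

\begin{proof}
We may assume that $|\mb|\geq\theta^{-k-1}$, since otherwise $S=\emptyset$ works. Start with $S=\emptyset$, and add a point $P\notin S$ to $S$ as long as there is one with $|\mb[S\cup\{P\}]|>\theta|\mb[S]|$. As $k+1$ points lie on at most one polynomial, this stops with $|S|\leq k$. Let $I$ omit exactly the first coordinates of the points of $S$ and, if $\mx$ is a star, of its centre. Then $\mb[S]$ is $\theta$-spread over $I$. Define $L_1$ and $L_2$ using $\mb[S]$.

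Suppose that $f\in\mx$ avoids $S$ and intersects every member of $\mb$. Then (\ref{Eq:ZY}) applies to every $g\in\mb[S]\setminus\{f\}$, and $Z(f,g)\geq1$. The term $g=f$ can occur only if $\mx=V$, and then it contributes $O(q^2/|\mb|)$ to $L_1$ and $L_2$. Hence
\begin{equation}\label{Eq:Half}
 (k-2)L_1(f)-L_2(f)\geq\tfrac12.
\end{equation}
So $L_1(f)\geq\frac1{4k}$ or $L_2(f)\leq-\frac14$. Since $d\geq4$, we can apply Lemma~\ref{Lm:L1} with $r=2$ and Lemma~\ref{Lm:L2} with $j=1$. If $k\geq8$, we take $j=2$.
\end{proof}

We call $S$ a \emph{core} of $\mb$ for $\mx$. Since $\mb[S]\subseteq V[S]$, a core satisfies
\begin{equation}\label{Eq:Core size}
 |\mb|=O(q^{k+1-|S|}).
\end{equation}

\begin{lm}\label{Lm:Pair}
Let $k\geq4$ and $\eta>0$, and let $q$ be large in terms of $\eta$. If $\mf$ is intersecting and $P\neq P'$ are points with $|\mf[P,P']|\geq\eta q^{k-1}$, then only $O_\eta(q)$ members of $\mf$ avoid $\{P,P'\}$.
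\end{lm}

\begin{proof}
Let $\mb$ be the set of these members, assumed non-empty, and let $S$ be a core of $\mb$ for $V[P]$. Then $P,P'\notin S$, so at most $kq^{k-2}$ members of $\mf[P,P']$ contain a point of $S$. Thus $\eta q^{k-1}=O(q^{k-2}+q^k/|\mb|)$.
\end{proof}

\section{Families of large diversity}\label{Sec:Large}

In this section we prove Theorem~\ref{Thm:Div} and the first part of Theorem~\ref{Thm:Main}. The order of magnitude of the diversity follows from two applications of Proposition~\ref{Prop:Core}.

\begin{proof}[Proof of Theorem~\ref{Thm:Div} (1)]
We may assume that $|\mf|\geq Kq^{k-1}$ for a large constant $K$. All but $O(q^{k-1})$ members of $\mf$ contain a point of a core of $\mf$ for $V$. Hence $|\mf[P]|\geq|\mf|/(2k)$ for some point $P$. Let $S$ be a core of $\mf[P]$ for $V$. At least $\theta^k|\mf[P]|>q^{k-1}$ polynomials contain $S\cup\{P\}$, so $S\subseteq\{P\}$. Therefore only $O(q^{k-1})$ members of $\mf$ avoid $P$.
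\end{proof}

\subsection{Families without a popular point}

The next proposition also gives an upper bound for the families asked about in \cite[Problem 6.2]{Adr25}.

\begin{prop}\label{Prop:Spread}
There is a constant $\theta_1=\theta_1(k)>0$ with the following property. If $\mf$ is intersecting and no point lies on more than $\theta_1|\mf|$ members, then $|\mf|=O(q^{\lfloor k/2\rfloor+1})$. If moreover $k\geq4$, then $|\mf|<\frac23q^{k-1}$.
\end{prop}

\begin{proof}
Take $\theta_1\leq\theta$, $\mx=V$, $I=\fq\cup\{\infty\}$ and $\mb=\mf$. We may assume that $|\mf|\geq Cq^2$, so that (\ref{Eq:Half}) holds for all $f\in\mf$. If $\psi$ is a non-trivial additive character of $\fq$, then
\begin{equation}\label{Eq:Char}
 Y_2(f,g)=2q^{-2}\sum_\chi\chi(f)\overline{\chi(g)},
\end{equation}
where $\chi$ runs over the functions $f\mapsto\psi(\alpha f(x)+\alpha'f(x'))$, with $\{x,x'\}$ a $2$-subset of $I$ and $\alpha,\alpha'\in\fq^*$. So $Y_2$ is positive semidefinite, and $L_2$ has non-negative mean on $\mf$. By (\ref{Eq:Half}), the mean of $L_1$ on $\mf$ is at least $\frac1{2k}$. Since $L_1\leq k$ on $\mf$, at least $|\mf|/(4k^2)$ members satisfy $L_1\geq\frac1{4k}$. Lemma~\ref{Lm:L1} with $r=\lfloor(k+1)/2\rfloor$ gives the first assertion, which implies the second if $k\geq5$.

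Suppose that for $k=4$ no $\theta_1$ works for all large $q$. Then there is a sequence of intersecting families with $q\to\infty$, $|\mf|\geq\frac23q^3$ and $\max_Pp(P)=o(1)$, where $p(S)=|\mf[S]|/|\mf|$. Let $N=|f\cap g|$ for a random pair of distinct members. Put $\lambda=\sum_Pp(P)^2=\EE N+o(1)$. Then
\begin{align*}
 \EE N(N-1)+o(1)=\sum_{P\neq P'}p(P,P')^2&\geq\sum_{P\neq P'}\big(2p(P,P')p(P)p(P')-p(P)^2p(P')^2\big)\\
 &\geq\frac2{|\mf|}\sum_{f\in\mf}\Big(\sum_{P\in f}p(P)\Big)^2-2\sum_Pp(P)^3-\lambda^2\geq\lambda^2-o(1),
\end{align*}
using Cauchy--Schwarz in the last step. Consequently
\[
 -2\Pr[N\in\{2,3\}]=\EE(N-1)(N-4)\geq(\lambda-2)^2-o(1).
\]
Thus $\EE N\to2$, and $N\in\{1,4\}$ with probability $1-o(1)$.

Now consider $Y_2$ on a star $V[P]$, with $I$ omitting only the first coordinate of $P$. By $4$-wise independence, the functions $\chi$ in (\ref{Eq:Char}) are orthogonal on $V[P]$, with squared norm $q^4$. So the matrix $Y_2$ has largest eigenvalue $2q^2$. Its diagonal entries are $q^2-O(q)$, whence
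\[
 \sum_{f\neq g\in\mf[P]}Y_2(f,g)\leq(q^2+O(q))|\mf[P]|.
\]
The summands are bounded. They equal $1+O(1/q)$ if $|f\cap g|\in\{1,4\}$, since then $f$ and $g$ agree at $0$ or $3$ elements of $I$. Summing over $P$ counts each pair $|f\cap g|$ times, and gives $(2-o(1))|\mf|^2\leq(1+o(1))q^3|\mf|$. This contradicts $|\mf|\geq\frac23q^3$.
\end{proof}

\subsection{The maximum diversity}

\begin{prop}\label{Prop:Triangle}
If $k\geq4$ and $\mf$ is intersecting with $\gamma(\mf)\geq(1-\frac1{2k})q^{k-1}$, then $\mf$ is contained in a family $\mh_2$.
\end{prop}

\begin{proof}
Write $\gamma=\gamma(\mf)$. By Proposition~\ref{Prop:Spread}, some point $P_0$ lies on at least $\theta_1\gamma$ members. Let $S$ be a core of $\mf\setminus\mf[P_0]$ for $V[P_0]$. Then $|S|\leq2$ by (\ref{Eq:Core size}), and all but $O(q^{k-2})$ members of $\mf[P_0]$ contain a point of $S$. So some $P_1\in S$ satisfies $|\mf[P_0,P_1]|\geq\theta_1\gamma/3$. By Lemma~\ref{Lm:Pair}, only $O(q)$ members avoid $\{P_0,P_1\}$.

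At least $\gamma$ members avoid $P_1$, and all but $O(q^{k-2})$ of them contain $P_0$ and a point of $S$. Hence $S=\{P_1,P_2\}$ with $|\mf[P_0,P_2]|\geq\gamma-O(q^{k-2})$, and only $O(q)$ members avoid $\{P_0,P_2\}$. It follows that all but $O(q)$ of the members avoiding $P_0$ contain both $P_1$ and $P_2$. So $|\mf[P_1,P_2]|\geq\gamma-O(q)$, and only $O(q)$ members avoid $\{P_1,P_2\}$. Considering the members that avoid $P_2$, we get in the same way that $|\mf[P_0,P_1]|\geq\gamma-O(q)$.

Thus $\mf$ contains a proportion at least $1-\frac1{2k}-O(\frac1q)$ of each of the three sets $V[P_i,P_j]$. By Lemma~\ref{Lm:Single}, no member of $\mf$ avoids two of $P_0,P_1,P_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Div} (2)]
Suppose that $\gamma(\mf)\geq q^{k-1}-q^{k-2}$. Then $\mf\subseteq\mh_2$ by Proposition~\ref{Prop:Triangle}. For each $i$, exactly $q^{k-1}-q^{k-2}$ members of $\mh_2$ avoid $P_i$. So equality holds, and $\mf$ contains all these members. Conversely, such a family has this diversity, as any point other than $P_0,P_1,P_2$ lies on at most $3q^{k-2}$ members of $\mh_2$.
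\end{proof}

\subsection{Size versus diversity}

Let $k\geq4$, let $\mf$ be intersecting with $\gamma=\gamma(\mf)>0$, and let $P_0$ be a point on the largest number of members. Put $\mb=\mf\setminus\mf[P_0]$, and let $S$ be a core of $\mb$ for $V[P_0]$. Then
\begin{equation}\label{Eq:Size}
 |\mf|\leq\gamma+\sum_{P\in S}|\mf[P_0,P]|+O\big(q^{k-2}+q^k/\gamma^j\big),
\end{equation}
where $j=2$ if $k\geq8$ and $j=1$ otherwise. Each term of the sum is at most $q^{k-1}$. If $|S|\geq3$, then $\gamma=O(q^{k-2})$ by (\ref{Eq:Core size}).

\begin{proof}[Proof of Theorem~\ref{Thm:Div} (3)]
Suppose that $\gamma\geq q^{k-s}(q-1)$ and $|\mf|\geq|\mh_s|=sq^{k-1}-O(q^{k-2})$. Then $|S|\leq s$ by (\ref{Eq:Core size}), and the error term in (\ref{Eq:Size}) is $O(q^{k-2})$. If $|S|\leq2$, then $\gamma\geq q^{k-1}-O(q^{k-2})$. Proposition~\ref{Prop:Triangle} gives $\mf\subseteq\mh_2$, so $s=3$ and $\mf=\mh_2$.

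If $|S|\geq3$, then (\ref{Eq:Size}) forces $|S|=s$ and $|\mf[P_0,P]|\geq q^{k-1}-O(q^{k-2})$ for all $P\in S$. In particular the points of $S\cup\{P_0\}$ have distinct first coordinates. By Lemma~\ref{Lm:Single}, every member of $\mb$ contains $S$. The lower bound on $\gamma$ now gives $\mb=V[S]\setminus V[P_0]$.

Hence every $f\in\mf[P_0]$ intersects all members of $V[S]$. Suppose that such an $f$ avoids $S$. For $s<k$ this contradicts Lemma~\ref{Lm:Single}. For $s=k$, the $q$ members of $V[S]$ are pairwise disjoint outside $S$, so $f$ intersects at most $q+1-k$ of them, again a contradiction. Thus $\mf\subseteq\mh_s$, and so $\mf=\mh_s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (1)]
We may assume that $\gamma\geq Kq$, with $K=K(k,\eps)$ so large that the error term in (\ref{Eq:Size}) is at most $\frac\eps3q^{k-1}$. Since $\gamma\leq q^{k-1}$ by Theorem~\ref{Thm:Div} (2), we must have $|S|\geq3$, and so $\gamma=O(q^{k-2})$. By (\ref{Eq:Size}), at least $s+1$ points $P\in S$ satisfy $|\mf[P_0,P]|\geq\frac\eps{3k}q^{k-1}$. By Lemma~\ref{Lm:Pair}, all but $O_\eps(q)$ members of $\mb$ contain all of these points. At most $q^{k-s}$ polynomials do so.
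\end{proof}

\section{Families of small diversity}\label{Sec:Small}

In this section we prove Theorem~\ref{Thm:Dense}. A linear substitution in the homogenised polynomials, followed by a translation, moves any point to $(\infty,0)$ and preserves incidence. So from now on $\mx$ is the star of polynomials of degree less than $k$, and $\mU$ is its complement, the set of polynomials of degree exactly $k$. We regard both as varieties, with $\mx=\Aff^k$. For $f\in\mx(\fq)$ and $g\in\mU(\fq)$, the size $|f\cap g|$ is the number of distinct roots of $f-g$ in $\fq$.

For polynomials $g_i$ with a common leading coefficient and fixed $m$, the next two statements are known from \cite{Bary,Carmon,ABR}. We need arbitrary leading coefficients and the dependence on $m$.

\begin{lm}\label{Lm:Galois}
If $g_1,\dots,g_m\in\mU$ are distinct and $f$ is the generic point of $\mx$, then $f-g_1,\dots,f-g_m$ have joint Galois group $\Sym(k)^m$ over $\fqb(\mx)$.
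\end{lm}

\begin{proof}
Each $f-g_i$ is a scalar multiple of a generic monic polynomial, so it is separable with group $\Sym(k)$. By symmetry, it suffices to find a point of $\mx$ as in Lemma~\ref{Lm:Transp}. The condition on the differential is automatic here.

Choose $u$ of degree $k-2$ with $u'\neq0$, whose leading coefficient is minus that of $g_1$. For $x\in\fqb$ put $\rho_i=u+(g_1-g_i)/(X-x)^2$. Choose $x$ such that $g_i(x)\neq g_1(x)$ for $i>1$ and all $\rho_i'$ are non-zero. This is possible: $\rho_1'=u'$, and for $i>1$ the derivative $\rho_i'$ has a triple pole in odd characteristic, while in characteristic two it equals $u'+(g_1-g_i)'/(X-x)^2$, which is zero for at most one $x$. Choose $t\neq u(x)$ outside the finitely many critical values of the $\rho_i$. Then $f_0=g_1+(X-x)^2(u-t)$ lies in $\mx$. As $f_0-g_i=(X-x)^2(\rho_i-t)$, it is the required point.
\end{proof}

For $\varphi:\{0,\dots,k\}\to\mathbb R$, let $\overline\varphi$ be the mean of $\varphi$ at the number of fixed points of a random element of $\Sym(k)$.

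\begin{prop}\label{Prop:Indep}
There is a constant $C=C(k)\geq 1$ such that for distinct $g_1,\dots,g_m\in\mU(\fq)$, functions $\varphi_i$ with $|\varphi_i|\leq1$, and uniformly random $f\in\mx(\fq)$,
\[
 \Big|\EE\prod_{i=1}^m\varphi_i(|f\cap g_i|)-\prod_{i=1}^m\overline{\varphi_i}\Big|\leq C^mq^{-1/2}.
\]
\end{prop}

\begin{proof}
The falling factorials $(N)_j$, $0\leq j\leq k$, form a basis of the functions on $\{0,\dots,k\}$, and each has mean $1$ on $\Sym(k)$. So it suffices to show that $\sum_f\prod_i(|f\cap g_i|)_{j_i}=q^k+O(C_1^mq^{k-1/2})$ for a constant $C_1$. This sum counts the polynomials $f$ together with an ordered choice of $j_i$ distinct roots in $\fq$ of each $f-g_i$.

Over the open set where all $f-g_i$ are squarefree, such choices form a finite \'etale cover, which is absolutely irreducible by Lemma~\ref{Lm:Galois}. Its closure $M$ is a component of a variety defined by at most $km$ equations of degree $k$. So $M$ has degree at most $k^{km}$, and it has at most $k^{km}$ points over each $f$. Only $O(mq^{k-1})$ polynomials $f$ lie outside the open set. The estimate now follows from Result~\ref{Res:LW} (2), and it is trivial if $q\leq2(k+1)k^{2km}$.
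\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Dense}]
We may assume that $(\infty,0)$ lies on the largest number of members. Put $\ma=\mf\cap\mx$. By Theorem~\ref{Thm:Div} (1), $|\mf|=|\ma|+O(q^{k-1})$. Suppose that $\mf\setminus\ma$ contains distinct polynomials $g_1,\dots,g_m$. Proposition~\ref{Prop:Indep} with $\varphi_i=\mathbf 1_{N\geq1}$ gives $|\ma|\leq(1-\mu_k)^mq^k+C^mq^{k-1/2}$, which proves (1).

For (2), put $\varphi=\mathbf 1_{N\geq1}-(1-\mu_k)$. Then $\overline\varphi=0$, and $\varphi(|f\cap g_i|)\geq\frac13$ for $f\in\ma$. Let $r\leq m$ be even. At most $\binom m{r/2}(r/2)^r\leq(2rm)^{r/2}$ sequences in $\{1,\dots,m\}^r$ have no entry that occurs exactly once. Proposition~\ref{Prop:Indep} therefore gives
\[
 \frac{|\ma|}{q^k}\leq\EE\Big(\frac3m\sum_{i=1}^m\varphi(|f\cap g_i|)\Big)^r\leq\Big(\frac{18r}m\Big)^{r/2}+(3C)^rq^{-1/2}.
\]
Take for $r$ the largest even integer with $(3C)^r\leq q^{\eps/2}$. If $m\geq K\log q$ with $K=K(k,\eps)$ large, the right-hand side is at most $q^{-1}+q^{-1/2+\eps/2}$. For large $q$ this contradicts $|\mf|\geq q^{k-1/2+\eps}$.
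\end{proof}

\begin{ex}\label{Ex:m}
Take $m$ distinct monic polynomials of degree $k$, together with all $f\in\mx(\fq)$ that intersect each of them. This family is intersecting. If $m\leq c\log q$ for a small constant $c>0$, Proposition~\ref{Prop:Indep} shows that its size is $(1+o(1))(1-\mu_k)^mq^k\geq q^{k-1/4}$. Its diversity is $m$, because any point other than $(\infty,0)$ lies on at most $q^{k-1}+m$ members.
\end{ex}

\begin{ex}\label{Ex:Cubic}
Let $k=3$ and let $q$ be a power of $9$. Take the constant polynomials $c\in\FF_{\sqrt q}$, together with the cubics
\[
 (X+t)^3+a(X+t)^2+b,\qquad t\in\fq,\quad b\in\FF_{\sqrt q},\quad a\text{ a non-square in }\fq.
\]
Two constants agree at $\infty$, and so do two of the cubics. The polynomial $X^3+aX^2+b-c$ has the root $0$ if $b=c$. Otherwise its discriminant $a^3(c-b)$ is a non-square, so it has exactly one root in $\fq$. Hence the family is intersecting. It has $(\frac12+o(1))q^{5/2}$ members. Any point other than $(\infty,1)$ lies on at most $q^2+\sqrt q$ of them, so the diversity is $\sqrt q$.
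\end{ex}

\section{The threshold for stability}\label{Sec:Threshold}

In this section $k\geq8$. We prove the following proposition.

\begin{prop}\label{Prop:Cross}
Fix $\eps>0$. If $\mb\subseteq\mU(\fq)$ and $|\mb|\geq q^\eps$, then at most $(k+o(1))q^{k-1}$ polynomials in $\mx(\fq)$ intersect every member of $\mb$, uniformly in $\mb$ as $q\to\infty$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm:Main} (2)]
Part (1) with $s=k-1$ gives $\gamma(\mf)=O(q)$. If $\gamma(\mf)\geq q^\eps$, then Proposition~\ref{Prop:Cross} yields $|\mf|\leq(k+o(1))q^{k-1}+O(q)$, a contradiction.
\end{proof}

Until Section~\ref{Sec:Sampling}, let $W$ be an irreducible closed subvariety of $\mU$, defined over $\fq$, of dimension $w\geq1$ and complexity at most $D$. It will eventually be chosen to contain a large part of $\mb$.

\subsection{Branch loci}

In this subsection, coordinates may lie in any algebraically closed field $K\supseteq\fqb$. For $f\in\mx$ put
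\[
 R(f)=\{g\in W: f-g\text{ is not squarefree}\}.
\]
This is the zero set of a discriminant. So if $R(f)\neq W$, all its components have dimension $w-1$. Call $g\in R(f)$ \emph{simple} if $W$ is smooth at $g$, the polynomial $f-g$ has a double root $x$ and $k-2$ simple roots, and evaluation at $x$ is non-zero on the tangent space $T_gW$.

\begin{df}
A polynomial $f\in\mx$ is \emph{good} if
\begin{enumerate}
 \item[(a)] $R(f)\neq W$, and the non-simple points of $R(f)$ form a set of dimension less than $w-1$,
 \item[(b)] there are $g_1,g_2,g_3\in R(f)$ such that the $f-g_i$ are pairwise coprime,
 \item[(c)] for the generic point $g$ of $W$, the polynomial $f-g$ has Galois group $\Sym(k)$ over $K(W)$.
\end{enumerate}
\end{df}

\begin{lm}\label{Lm:Hermite}
Let $j\leq4$ and $g_1,\dots,g_j\in\mU$. The set of $f\in\mx$ for which the $f-g_i$ are pairwise coprime and none is squarefree has dimension at most $k-j$.
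\end{lm}

\begin{proof}
Choose a multiple root $x_i$ of each $f-g_i$. The $x_i$ are distinct. Since $2j\leq k$, for given $x_1,\dots,x_j$ the conditions $(X-x_i)^2\mid f-g_i$ define an affine space of dimension $k-2j$.
\end{proof}

\begin{lm}\label{Lm:Good}
There is a non-zero polynomial $u$ on $\mx$, defined over $\fq$ and of degree $O_D(1)$, such that every $f$ with $u(f)\neq0$ is good.
\end{lm}

\begin{proof}
Being good is a first-order condition on $f$ and the equations of $W$. For (c), note that it expresses the irreducibility of the variety of points $g\in W\setminus R(f)$ together with an ordering of the roots of $f-g$. So the closure of the set of polynomials that are not good has complexity $O_D(1)$. It is Frobenius invariant, hence defined over $\fq$. It remains to show that the generic point $f$ of $\mx$ is good.

(a) For a fixed $g\in W(\fqb)$, the polynomial $f-g$ is squarefree, so $R(f)\neq W$. The triples $(h,g,x)\in\mx\times W\times\Aff^1$ with $(X-x)^2\mid h-g$ form an affine bundle of rank $k-2$ over $W\times\Aff^1$. This bundle is irreducible of dimension $k+w-1$. Simplicity is an open condition on it. It holds somewhere, since a non-zero tangent vector is a polynomial with finitely many roots, and the lower coefficients of $(h-g)/(X-x)^2$ are arbitrary. So the non-simple triples have dimension at most $k+w-2$, and their fibre over $f$ has dimension at most $w-2$.

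(b) Take an irreducible curve $\Gamma\subseteq W$ over $\fqb$ and distinct $g_1,\dots,g_4\in\Gamma(\fqb)$. Let $\mx'\subseteq\mx$ be the open set of $h$ for which the four polynomials $h-g_i$ are pairwise coprime. Choose distinct $x_1,x_2,x_3$ at which no two $g_i$ agree. On the affine space of all $h\in\mx$ with $(X-x_i)^2\mid h-g_i$ for $i\leq3$, evaluation at any other $x$ is non-constant. So this space meets $\mx'$. The discriminants of $h-g_1,h-g_2,h-g_3$ thus have a non-empty common zero set in $\mx'$, necessarily of dimension at least $k-3$. By Lemma~\ref{Lm:Hermite} with $j=4$, it contains some $h_0$ with $g_4\notin R(h_0)$. In particular $R(h_0)\cap\Gamma$ is finite.

Let $J$ consist of the tuples $(h,(\tilde g_i,y_i)_{i\leq3})\in\mx\times(\Gamma\times\Aff^1)^3$ such that $(X-y_i)^2\mid h-\tilde g_i$ and the $h-\tilde g_i$ are pairwise coprime. It is open in an affine bundle of rank $k-6$ over the part of $(\Gamma\times\Aff^1)^3$ where the $y_i$ are distinct. Its fibre over $h_0$ is finite and non-empty. Hence $J$ is irreducible of dimension $k$ and dominates $\mx$, which proves (b).

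(c) The Galois group of $f-g$ over $\fqb(\mx\times W)$ is $\Sym(k)$. Extending $\fqb(\mx)$ to its algebraic closure replaces this group by a normal subgroup. That subgroup contains a transposition by (a), (b) and Lemma~\ref{Lm:Transp}, so it is $\Sym(k)$.
\end{proof}

Call a tuple $(f_1,\dots,f_{2n})$ of good polynomials \emph{tied} if $R(f_j)\subseteq\bigcup_{i\neq j}R(f_i)$ for every $j$. We bound the tied tuples by the argument behind Shearer's inequality, with transcendence degree in place of entropy.

\begin{lm}\label{Lm:Tied}
The tied tuples form a constructible set of dimension at most $n(2k-3)$.
\end{lm}

\begin{proof}
The condition is first-order, so it suffices to bound the transcendence degree over $\fqb$ of a tied tuple. Let $\mr_j$ be the set of irreducible components of $R(f_j)$, and let $\mr=\bigcup_j\mr_j$. All these components have dimension $w-1$, so each lies in at least two of the sets $\mr_j$.

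For $\mr'\subseteq\mr$, let $\rho(\mr')$ be the transcendence degree over $\fqb$ of the field generated by the fields of definition of its elements. Order $\mr$ and adjoin these fields one at a time. The increase of $\rho$ caused by an element within $\mr$ is at most the increase it causes within any $\mr_j$ containing it. Hence $\rho(\mr)\leq\frac12\sum_j\rho(\mr_j)$.

Let $K_j$ be the algebraic closure of the field belonging to $\mr_j$, and let $t_j$ be the transcendence degree of $f_j$ over $K_j$. Since $K_j$ is algebraic over $\fqb(f_j)$, we have $\rho(\mr_j)+t_j\leq k$. The closed set $\{h\in\mx:R(h)\supseteq R(f_j)\}$ is defined over $K_j$. It therefore contains the locus of $f_j$ over $K_j$, an irreducible variety of dimension $t_j$ through $f_j$. By (b) and Lemma~\ref{Lm:Hermite}, this closed set has dimension at most $k-3$ near $f_j$. So $t_j\leq k-3$, and the transcendence degree of the tuple is at most
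\[
 \rho(\mr)+\sum_jt_j\leq\sum_j\Big(\frac{\rho(\mr_j)}2+t_j\Big)\leq\sum_j\frac{k+t_j}2\leq n(2k-3).\qedhere
\]
\end{proof}

\subsection{Moments over extension fields}

A \emph{base point} of $W$ is a pair $(x,y)\in\fqb^{\,2}$ with $g(x)=y$ for all $g\in W$. There are at most $k$ of them. Let $b(f)$ be the product of $f(x)-y$ over all base points. This is a non-zero polynomial on $\mx$ over $\fq$ of degree at most $k$. With $u$ as in Lemma~\ref{Lm:Good}, $\mx$ is covered by the zero set of $b$ and the varieties
\[
 \my_1=\{f:u(f)\neq0\},\qquad\my_2=\{f:u(f)=0,\ b(f)\neq0\}.
\]
For $\mathbf g=(g_1,\dots,g_r)\in W(\FF_Q)^r$ and $\nu\in\{1,2\}$, put
\[
 T_\nu(\mathbf g)=\sum_{f\in\my_\nu(\FF_Q)}\ \prod_{i=1}^rZ(f,g_i),
\]
where $Z(f,g)$ is now computed from the number of roots of $f-g$ in $\FF_Q$. Changing the order of summation gives
\begin{equation}\label{Eq:Swap}
 \sum_{\mathbf g\in W(\FF_Q)^r}T_\nu(\mathbf g)^{2n}=\sum_{f_1,\dots,f_{2n}\in\my_\nu(\FF_Q)}\Big(\sum_{g\in W(\FF_Q)}\prod_{j=1}^{2n}Z(f_j,g)\Big)^r.
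\end{equation}

\begin{lm}\label{Lm:Moments}
Let $Q\to\infty$, with $q$, $W$ and $n$ fixed.
\begin{enumerate}
 \item If $r=6n$, then $\sum_{\mathbf g}T_1(\mathbf g)^{2n}=O(Q^{rw-n+2n(k-1)})$.
 \item If $r=2$, then $\sum_{\mathbf g}T_2(\mathbf g)^2=O(Q^{2w-1/2+2(k-1)})$.
\end{enumerate}
\end{lm}

\begin{proof}
(1) Suppose that $(f_1,\dots,f_{2n})$ is not tied, say $R(f_1)\not\subseteq\bigcup_{j>1}R(f_j)$. By (a), some simple point of $R(f_1)$ lies in no other $R(f_j)$. By (c) and Lemma~\ref{Lm:Transp}, the joint Galois group of the $f_j-g$ over $\fqb(W)$ contains $\Sym(k)\times1\times\dots\times1$.

For $i_1,\dots,i_{2n}\in\{0,1,2\}$, consider the finite \'etale cover of $W\setminus\bigcup_jR(f_j)$ given by an ordered choice of $i_j$ distinct roots of each $f_j-g$. Its irreducible components correspond to the orbits of the Galois group on such choices. So forgetting the roots of $f_1-g$ induces a bijection on components, and this bijection commutes with Frobenius. By Result~\ref{Res:LW} (1), the number of $\FF_Q$-points of the cover is independent of $i_1$ up to an error $O(Q^{w-1/2})$, uniformly in the $f_j$. The coefficients $1-k$, $k$, $-1$ in (\ref{Eq:Z}) sum to zero, and the $R(f_j)$ contain only $O(Q^{w-1})$ rational points. Hence the inner sum in (\ref{Eq:Swap}) is $O(Q^{w-1/2})$.

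For tied tuples we use the trivial bound $O(Q^w)$ and Lemma~\ref{Lm:Tied}. Altogether, (\ref{Eq:Swap}) is
\[
 O\big(Q^{2nk+rw-r/2}+Q^{n(2k-3)+rw}\big),
\]
and for $r=6n$ both exponents equal $rw-n+2n(k-1)$.

(2) For $f,h\in\my_2(\FF_Q)$, let $M(f,h)$ be the mean of $Z(f,g)Z(h,g)$ over $g\in W(\FF_Q)$. Fix $h$. We apply Section~\ref{Sec:Core} over $\FF_Q$ to the family $W(\FF_Q)$, which has $(1+o(1))Q^w$ members. We use the weights $a(g)=Z(h,g)/k^2$, and let $I$ be $\FF_Q$ without the first coordinates of the base points. Since $b(f)\neq0$, equation (\ref{Eq:ZY}) gives
\[
 M(f,h)=k^2\big((k-2)L_1(f)-L_2(f)\big)+O(1/Q).
\]
For uniformly random $f\in\mx(\FF_Q)$, Lemma~\ref{Lm:L2} gives $\EE L_2^4=O(Q^{-2})$. Each point of $I\times\FF_Q$ determines a proper hyperplane section of $W$, so it lies on $O(Q^{w-1})$ members of $W(\FF_Q)$. Hence $L_1$ is a sum of at most $Q$ variables that are $4$-wise independent, have mean zero, and are $O(1/Q)$. This gives $\EE L_1^4=O(Q^{-2})$.

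It follows that $\sum_{f\in\my_2(\FF_Q)}M(f,h)^4=O(Q^{k-2})$. As $|\my_2(\FF_Q)|=O(Q^{k-1})$, Cauchy--Schwarz yields $\sum_fM(f,h)^2=O(Q^{k-3/2})$. Now sum over $h$ and use (\ref{Eq:Swap}).
\end{proof}

We convert these moments into pointwise bounds over $\fq$ itself. The argument follows \cite{Xu}; see also \cite{FKMS}.

\begin{lm}\label{Lm:Strat}
Let $n\geq1$. There are closed sets $E_1\subseteq W^{6n}$ of codimension at least $n$ and $E_2\subseteq W^2$ of codimension at least $1$, both of complexity $O_{D,n}(1)$, such that for $Q=q$,
\[
 T_\nu(\mathbf g)=O_{D,n}(q^{k-3/2})\qquad\text{whenever }\mathbf g\notin E_\nu.
\]
\end{lm}

\begin{proof}
Let $r=6n$ if $\nu=1$, and $r=2$ if $\nu=2$. Regard the coefficients of $u$, $b$ and $g_1,\dots,g_r$ as coordinates of an affine space $\Aff$ over $\mathbb Z$. By (\ref{Eq:Z}), $T_\nu$ is an integer combination of the numbers of rational points in the fibres of finitely many affine morphisms $\pi$ of finite type to $\Aff$. These morphisms and the coefficients depend only on $k$, $D$ and $r$.

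Choose $\ell\in\{2,3\}$ coprime to $q$. The sheaves $R^i\pi_!\overline{\mathbb Q}_\ell$ on $\Aff_{\mathbb Z[1/\ell]}$ are constructible and commute with base change. So they are lisse on the pieces of a fixed finite stratification. Fix $u$ and $b$, intersect the strata with $W^r$, repeatedly split off singular loci, and take connected components. This partitions $W^r$ into $O_{D,n}(1)$ smooth pieces $M$ over $\fq$ of complexity $O_{D,n}(1)$. We discard the pieces without $\fq$-points. The others are absolutely irreducible.

By Deligne's theorems \cite[3.3.4 and 3.4.1]{Deligne}, the irreducible constituents of our sheaves on each $M$ are pure of integer weight. By the trace formula, Result~\ref{Res:Xu} applies to $T_\nu$ on $M$, with $C=O_{D,n}(1)$. Take $v=2(k-1)$. The first alternative is the desired bound. By Lemma~\ref{Lm:Moments}, the second alternative forces $\dim M\leq rw-n$ if $\nu=1$, and $\dim M<2w$ if $\nu=2$. Let $E_\nu$ be the closure of the union of the pieces of the second kind.
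\end{proof}

\subsection{From varieties to arbitrary families}\label{Sec:Sampling}

Let $0<\delta<1$. Call a non-empty finite set $\mb\subseteq W$ \emph{$(\delta,D')$-regular} in $W$ if every proper closed subset of $W$ of complexity at most $D'$ contains at most $\delta|\mb|$ of its elements.

\begin{lm}\label{Lm:Sample}
Let $E\subseteq W^r$ be closed, of codimension at least $c$ and complexity at most $D_1$. If $D'$ is large in terms of $D$, $D_1$ and $r$, and $\mb$ is $(\delta,D')$-regular in $W$, then $|E\cap\mb^r|\leq2^r\delta^{c/w}|\mb|^r$.
\end{lm}

\begin{proof}
We use induction on $r$. The cases $r=0$ and $c\leq0$ are trivial. Let $E'=\{\mathbf g\in W^{r-1}:\{\mathbf g\}\times W\subseteq E\}$, and let $E''$ be the closure of the projection of $E$ to $W^{r-1}$. These closed sets have bounded complexity, and codimension at least $c$ and $c-w$ respectively. Over a point outside $E'$, the fibre of $E$ contains at most $\delta|\mb|$ elements of $\mb$. So the proportion of $\mb^r$ in $E$ is at most $2^{r-1}\delta^{c/w}+\delta\cdot2^{r-1}\delta^{(c-w)/w}$.
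\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop:Cross}]
Put $\eta=\eps/(k+2)$, $\delta=q^{-\eta}$ and $n=\lceil2(k+1)/\eta\rceil$. For each $D$, choose $D'(D)\geq D$ so large that Lemma~\ref{Lm:Sample} applies to the sets $E_1,E_2$ of Lemma~\ref{Lm:Strat}, and that an intersection of two varieties of complexity at most $D$ has complexity at most $D'(D)$.

\medskip\noindent\emph{Claim: There is an irreducible closed subvariety $W\subseteq\mU$ over $\fq$, of positive dimension and of complexity at most $D=O_\eps(1)$, such that $\mb\cap W$ is $(\delta,D'(D))$-regular in $W$.}\medskip

Start with $W=\mU$. If regularity fails, some proper closed subset of $W$ of bounded complexity contains more than $\delta|\mb\cap W|$ elements of $\mb$. Replace $W$ by the irreducible component of this subset that contains most of them, and update $D$. The dimension drops, so there are at most $k+1$ steps. Throughout, $D=O_\eps(1)$, and $|\mb\cap W|$ is at least a constant multiple of $\delta^{k+1}q^\eps=q^\eta$. So $W$ never becomes a point. The final $W$ is defined over $\fq$. Otherwise its intersection with its Frobenius conjugate would be a proper closed subset containing $\mb\cap W$, contrary to regularity. This proves the claim.

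\medskip
Replace $\mb$ by $\mb\cap W$, and let $\ma$ be the set of $f\in\mx(\fq)$ that intersect every member of $\mb$. At most $kq^{k-1}$ of them satisfy $b(f)=0$. Since $Z\geq1$ on $\ma\times\mb$, for even $r$ we have
\[
 |\ma\cap\my_\nu|\leq\sum_{f\in\my_\nu(\fq)}\Big(\frac1{|\mb|}\sum_{g\in\mb}Z(f,g)\Big)^r=\frac1{|\mb|^r}\sum_{\mathbf g\in\mb^r}T_\nu(\mathbf g).
\]
Take $r=6n$ for $\nu=1$ and $r=2$ for $\nu=2$. Outside $E_\nu$ we use Lemma~\ref{Lm:Strat}. On $E_\nu$ we use Lemma~\ref{Lm:Sample} and the trivial bound $T_\nu=O_\eps(|\my_\nu(\fq)|)$. As $w\leq k+1$, this gives
\[
 |\ma\cap\my_1|=O_\eps\big(q^{k-3/2}+\delta^{n/(k+1)}q^k\big),\qquad|\ma\cap\my_2|=O_\eps\big(q^{k-3/2}+\delta^{1/(k+1)}q^{k-1}\big).
\]
Since $\delta^{n/(k+1)}\leq q^{-2}$, both are $o(q^{k-1})$.
\end{proof}

\section{Conclusion}\label{Sec:Conclusion}

For fixed $k\geq8$, we showed that $kq^{k-1}$ is the size above which intersecting families have diversity $q^{o(1)}$. By Example~\ref{Ex:m}, the diversity in this range can have order $\log q$, and by Theorem~\ref{Thm:Dense} it is no larger for families of size at least $q^{k-1/2+\eps}$.

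\begin{prob}
Let $k\geq4$. Does every intersecting family of size at least $(k+\eps)q^{k-1}$ have diversity $O_{k,\eps}(\log q)$? For $4\leq k\leq7$, we only proved the bound $O(q)$.
\end{prob}

In degree three, the classification in Theorem~\ref{Thm:Div} (2) fails. If $q\equiv2\pmod3$, then $\{aX^3+b:a,b\in\fq\}$ is intersecting and every point lies on exactly $q$ of its members, so its diversity is also $q^2-q$.

\begin{prob}
Is $q^2-q$ the maximum diversity for $k=3$ and large $q$?
\end{prob}

Finally, we do not know whether the exponent in Proposition~\ref{Prop:Spread} has to grow with $k$.

\begin{prob}
Does every intersecting family $\mf$ in which each point lies on $o(|\mf|)$ members have size $O_k(q^2)$?
\end{prob}

\end{document}
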